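\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{note}[theorem]{Note}

\newcommand{\A}{\mathcal A}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{\bf The on-site problem for continuous symmetries\\ of quantum spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A symmetry of a quantum spin system is on-siteable if finite-dimensional ancillas and a finite-depth circuit turn it into a product of single-site actions. For a finite group acting on a chain, the anomaly is known to be the only obstruction. We solve the corresponding problem for connected Lie groups and for compact Lie groups. We show that
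(i) an action of a connected Lie group on a chain is on-siteable exactly when its Gibbs states have no correlations beyond a fixed distance;
(ii) for any compact Lie group acting on a chain, these correlations and the anomaly are the only obstructions;
(iii) for translation-invariant actions, the criterion in (i) reduces to finitely many partition functions;
(iv) in dimension at least two, on-siteability is undecidable for every compact Lie group of positive dimension.
\end{abstract}

\section{Introduction}

All algebras below are complex $*$-algebras with identity. Subalgebras, isomorphisms and derivations respect $*$ unless we say otherwise. We fix a Lie group $G$, with identity component $G_0$ and Lie algebra $\g$.

\begin{definition}
A {\it spin system} on $\mathbb Z^d$ is given by nonzero Hilbert spaces $H_x$ $(x\in\mathbb Z^d)$ of bounded finite dimension. Put $\A_x=\End H_x$. For $I\subseteq\mathbb Z^d$ let $\A_I$ be the algebraic tensor product of the $\A_x$ with $x\in I$, and put $\A=\A_{\mathbb Z^d}$. If $d=1$ we call $\A$ a {\it chain}.

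An isomorphism of spin systems has {\it spread at most $r$} if it and its inverse enlarge supports by distance at most $r$. A {\it circuit} is a finite composition of automorphisms $\prod_i\Ad w_i$, where the unitaries $w_i$ have disjoint supports of bounded diameter.
\end{definition}

\begin{definition}
A {\it symmetry} of $\A$ is an action $\alpha$ of $G$ by automorphisms of uniformly bounded spread, such that $g\mapsto\alpha_g(a)$ is continuous for all $a\in\A$. It is {\it on-site} if it preserves each $\A_x$. An {\it ancilla} is an on-site symmetry $\beta$ of another spin system on $\mathbb Z^d$. We call $\alpha$
\begin{enumerate}
\item[(i)] {\it on-siteable} if $\varphi(\alpha\otimes\beta)\varphi^{-1}$ is on-site for some ancilla $\beta$ and some circuit $\varphi$;
\item[(ii)] {\it anomaly-free} if, for some ancilla $\beta$, the symmetry $\alpha\otimes\beta$ fixes a state $\psi_0\circ\varphi$, where $\psi_0$ is a product of pure states and $\varphi$ is a circuit.
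\end{enumerate}
\end{definition}

\noindent These notions have the following history. An on-site symmetry can be gauged by the standard lattice procedure, so one wants to know which symmetries can be made on-site. A symmetry of a chain has an anomaly class in $H^3(G,U(1))$ \cite{EN,KS}. For finite $G$, Seifnashri and Shirley \cite{SS} and Bols, De Roeck, De Wilde and Carvalho \cite{BDDC} showed that the symmetry is on-siteable when this class vanishes. Thus (i) and (ii) are equivalent for finite groups on chains. For $d=2$ there is a further cohomological obstruction to on-siteability \cite{SZJL,TLE}.

The ancilla used for finite groups is the regular representation, which is infinite-dimensional when $\dim G>0$. For $G=U(1)$, infinite-dimensional rotors are used in this way in \cite{TPF} to construct chiral gauge theories. Yet continuous symmetries that are not on-site arise naturally on finite-dimensional sites. Examples come from pivot Hamiltonians \cite{TTVV,JTVP} and from the lattice axial charge \cite{CPS}. To our knowledge, no criterion for on-siteability with finite-dimensional ancillas has been given, even for $G=U(1)$ and $d=1$.

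\medskip
\noindent Here we give such a criterion on chains, for all connected and all compact Lie groups. We also show that for $d\geq2$ no algorithmic criterion exists.

\section{Statement of the main results}

Let $\alpha$ be a symmetry of $\A$. Since the spread is bounded, each element of $\A$ lies in a finite-dimensional invariant subspace. So each $X\in\g$ acts as a locally finite derivation $\delta_X$. Consequently $\sigma_X=\exp(i\delta_X)$ is a well-defined multiplicative bijection of $\A$. It need not respect $*$.

\begin{definition}
An {\it $X$-Gibbs state} of $\alpha$ is a state $\omega$ on $\A$ such that
\[
\omega(ab)=\omega(b\,\sigma_X(a))\qquad (a,b\in\A).
\]
We call $\alpha$ {\it uncorrelated} if there is an integer $m\geq1$ with the following property. For every $X\in\g$ and every $X$-Gibbs state $\omega$, we have $\omega(ab)=\omega(a)\omega(b)$ whenever the supports of $a$ and $b$ are at distance at least $m$.
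\end{definition}

\noindent The displayed equation is the KMS condition. The states $\omega$ are the infinite-temperature ensembles with chemical potential $X$.

\begin{theorem}\label{thm:main}
Let $\alpha$ be a symmetry of a chain.
\begin{enumerate}
\item[\rm(i)] For $G$ connected, $\alpha$ is on-siteable if and only if it is uncorrelated.
\item[\rm(ii)] For $G$ compact, $\alpha$ is on-siteable if and only if it is uncorrelated and anomaly-free.
\end{enumerate}
\end{theorem}

\noindent Translation invariance is not assumed. For finite $G$ the only Gibbs state is the trace, so (ii) reduces to the known equivalence. The theorem has the following two corollaries.

\begin{corollary}\label{cor:stack}
Let $G$ be connected, and let $\alpha,\alpha'$ be symmetries of chains. Then $\alpha\otimes\alpha'$ is on-siteable if and only if both $\alpha$ and $\alpha'$ are. If $G$ is also compact, then $\alpha$ is on-siteable if and only if its restriction to a maximal torus is.
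\end{corollary}

\noindent So the obstruction, unlike an anomaly, cannot be cancelled by stacking.

Suppose next that $\alpha$ is a translation-invariant symmetry of a chain. After grouping sites it has spread at most $1$. By Lemma \ref{lem:two} below, $\delta_X$ is then the commutator with the sum of the translates of a skew-Hermitian element of $\A_{\{0,1\}}$. Let $Q_k(X)$ be the corresponding sum around a ring of $k\geq2$ sites, and put $Z_k(X)=\tr e^{iQ_k(X)}$.

\begin{corollary}\label{cor:test}
In this setting let $G$ be connected, and put $q=\dim H_x$. Then $\alpha$ is on-siteable if and only if $Z_2(X),Z_3(X),\ldots,Z_{q+2}(X)$ is a geometric progression for every $X\in\g$.
\end{corollary}

\noindent Our second theorem shows that the obstruction occurs, and that it cannot be computed in higher dimensions.

\begin{theorem}\label{thm:und}
Let $G$ be compact with $\dim G>0$. Consider the translation-invariant symmetries that are anomaly-free and whose restriction to every finite subgroup of $G$ is on-siteable.
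\begin{enumerate}
\item[\rm(i)] For each $d\geq1$, some such symmetry is not on-siteable.
\item[\rm(ii)] For each $d\geq2$, no algorithm decides from its local rule whether such a symmetry is on-siteable.
\end{enumerate}
\end{theorem}

\noindent To prove Theorem \ref{thm:main} we write the chain as an algebra of paths, with a $\g$-module on each edge. This uses the decomposition that Bravyi and Vyalyi \cite{BV} applied to commuting Hamiltonians. For an uncorrelated symmetry, the matrix of characters of these modules has rank one. We then refactor this matrix as in Williams' theory of shift equivalence \cite{Wil}. Matrices of characters were used in a similar way by Handelman and Rossmann \cite{HR} for group actions on AF algebras, with no locality requirement. The proof of Theorem \ref{thm:und}(ii) adapts Kari's argument \cite{Kari} that reversibility of cellular automata is undecidable.

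\section{Some facts about ancillas}

In this section $d$ is arbitrary and $\alpha$ is a symmetry of $\A$.

\begin{lemma}\label{lem:anc}
Let $\beta$ be an on-site symmetry of $\mathcal B$, and let $X\in\g$. Then $\beta$ has a unique $X$-Gibbs state $\omega_\beta$, and this is a product state. The $X$-Gibbs states of $\alpha\otimes\beta$ are the states $\omega\otimes\omega_\beta$, where $\omega$ is an $X$-Gibbs state of $\alpha$.
\end{lemma}
\begin{proof}
On $\mathcal B_x$ the map $\sigma_X$ is conjugation by a positive definite matrix $D_x$ of trace $1$. For finite $I$ put $D=\bigotimes_{x\in I}D_x$. A functional $f(b)=\tr(Mb)$ on $\mathcal B_I$ satisfies $f(bb')=f(b'\sigma_X(b))$ exactly when $D^{-1}M$ is scalar. This gives the first assertion.

Let $\omega'$ be an $X$-Gibbs state of $\alpha\otimes\beta$, and let $a\in\A$. The functional $f(b)=\omega'(a\otimes b)$ satisfies the same equation, so $f=\omega'(a\otimes1)\,\omega_\beta$. Conversely, a tensor product of $X$-Gibbs states is an $X$-Gibbs state.
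\end{proof}

\begin{proposition}\label{prop:nec}
An on-siteable symmetry is uncorrelated and anomaly-free.
\end{proposition}
\begin{proof}
Let $\gamma=\varphi(\alpha\otimes\beta)\varphi^{-1}$ be on-site, where the circuit $\varphi$ has spread at most $r$. For an $X$-Gibbs state $\omega$ of $\alpha$, Lemma \ref{lem:anc} gives $\omega\otimes\omega_\beta=\omega_\gamma\circ\varphi$. So $\alpha$ is uncorrelated, with $m=2r+1$. Now add the complex conjugate $\bar\gamma$ as a second ancilla. The symmetry $\gamma\otimes\bar\gamma$ fixes the product of the canonical maximally entangled states at the sites. So $\alpha$ is anomaly-free.
\end{proof}

\noindent The next lemma is an application of the swap argument from \cite{ANW}.

\begin{lemma}\label{lem:swap}
Let $\beta$ be an ancilla. Suppose that an isomorphism $\varphi$ of bounded spread carries $\alpha\otimes\beta$ to an on-site symmetry $\gamma$ of a spin system $\mathcal C$. Then $\alpha$ is on-siteable.
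\end{lemma}
\begin{proof}
Add $\mathcal C$ as a further ancilla, with the trivial action. Let $w_x\in\varphi^{-1}(\mathcal C_x)\otimes\mathcal C_x$ be the unitary that exchanges the two factors. The $w_x$ commute, and $w_x$ is supported within bounded distance of $x$. So $\prod_x\Ad w_x$ is a circuit. It sends $a\otimes c$ to $\varphi^{-1}(c)\otimes\varphi(a)$. Therefore it carries $\alpha\otimes\beta\otimes{\rm id}$ to ${\rm id}\otimes\gamma$.
\end{proof}

\section{The subalgebras $\mathcal P_{xy}$}

From here through Section \ref{sec:cpt}, $\alpha$ is a symmetry of a chain. Grouping the sites into blocks of equal length preserves the properties of being uncorrelated and anomaly-free. By Lemma \ref{lem:swap} it does not affect on-siteability. So we assume that $\alpha$ has spread at most $1$.

Let $\mathcal L_x$ be the subalgebra generated by the $\alpha_g(\A_{<x})$ with $g\in G$. Then $\A_{<x}\subseteq\mathcal L_x\subseteq\A_{\leq x}$. Since $\A_{<x}$ is an increasing union of full matrix algebras,
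\[
\mathcal L_x=\A_{<x}\otimes\mathcal N_x
\]
for a subalgebra $\mathcal N_x$ of $\A_x$. Let $\mathcal N_x'$ be the commutant of $\mathcal N_x$ in $\A_x$. The commutant of $\mathcal L_x$ in $\A$ is
\[
\mathcal R_x=\mathcal N'_x\otimes\A_{>x}.
\]
Both $\mathcal L_x$ and $\mathcal R_x$ are invariant. Their intersection is the center of $\mathcal N_x$, whose minimal projections we denote by $e_s$ $(s\in S_x)$. We take the sets $S_x$ to be disjoint and call their elements {\it labels}. The group $G$ acts on $S_x$ by $\alpha_g(e_s)=e_{gs}$, and $G_0$ acts trivially. We may write
\[
H_x=\bigoplus_{s\in S_x}H_s^-\otimes H_s^+,\qquad
\mathcal N_x=\bigoplus_{s}\End H_s^-\otimes1,\qquad
\mathcal N'_x=\bigoplus_{s}1\otimes\End H_s^+ .
\]

\begin{definition}
For $x<y$ and $s\in S_x$, $t\in S_y$ put
\[
\mathcal P_{xy}=\mathcal R_x\cap\mathcal L_y,\qquad
V(s,t)=H_s^+\otimes H_{x+1}\otimes\cdots\otimes H_{y-1}\otimes H_t^- .
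\]
\end{definition}

\begin{lemma}\label{lem:P}
Each $V(s,t)$ is nonzero. The algebra $\mathcal P_{xy}$ is invariant, and
\[
\A_{[x+1,y-1]}\subseteq\mathcal P_{xy}\subseteq\A_{[x,y]},\qquad
\mathcal P_{xy}=\bigoplus_{s\in S_x,\;t\in S_y}\End V(s,t).
\]
For $x<y<z$ and $s\in S_x$, $v\in S_z$,
\begin{equation}\label{eq:path}
V(s,v)=\bigoplus_{t\in S_y}V(s,t)\otimes V(t,v).
\end{equation}
The subalgebras $\mathcal P_{xy}$ and $\mathcal P_{yz}$ of $\mathcal P_{xz}$ act on the first and second factors in {\rm(\ref{eq:path})}, respectively.
\end{lemma}
\begin{proof}
Use $\mathcal P_{xy}=\mathcal N'_x\otimes\A_{[x+1,y-1]}\otimes\mathcal N_y$ and the decomposition of $H_y$.
\end{proof}

\section{The transfer matrices}

Our aim in this section is to make each $V(s,t)$ into a $\g$-module, and to read its character off the Gibbs states. Let $\A_x^0$ consist of the elements of $\A_x$ with trace zero.

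\begin{lemma}\label{lem:two}
For $X\in\g$ there are unique $h_x\in\A_x^0$ and $h_{x,x+1}\in\A_x^0\otimes\A_{x+1}^0$ such that
\[
\delta_X=\sum_x\ad(h_x+h_{x,x+1}).
\]
These elements are skew-Hermitian and depend linearly on $X$.
\end{lemma}
\begin{proof}
The space $\A$ is the direct sum of the spaces $\bigotimes_{x\in J}\A_x^0$ with $J$ finite. The commutant of $\A_x$ is the sum of those with $x\notin J$.

A derivation from a matrix algebra into a bimodule is inner. So for finite $I$ there is $h^I\in\A$ with $\delta_X=\ad h^I$ on $\A_I$. If $x\in I\cap J$, then $h^I$ and $h^{\{x\}}$ have the same $J$-component. Thus this component $h_J$ is the same for all $I$ that meet $J$, and it is determined by $\delta_X$.

We can choose $h^{\{x\}}$ in $\A_{[x-1,x+1]}$. So $h_J=0$ unless $J\subseteq[x-1,x+1]$ for every $x\in J$. This gives existence and uniqueness. Uniqueness implies the last assertion.
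\end{proof}

\begin{proposition}\label{prop:rho}
There are Lie algebra homomorphisms $\rho_x$ from $\g$ to the skew-Hermitian elements of $\mathcal P_{x,x+1}$ such that $\delta_X=\sum_x\ad\rho_x(X)$ for all $X\in\g$.
\end{proposition}
\begin{proof}
For $a\in\A_{x-1}$ we have $\delta_X(a)\in\mathcal L_x$, so $[h_{x-1,x},a]\in\A_{x-1}\otimes\mathcal N_x$. The first tensor factor of $h_{x-1,x}$ has trace zero, so $h_{x-1,x}\in\A_{x-1}\otimes\mathcal N_x$. The same argument with $\mathcal R_{x-1}$ gives $h_{x-1,x}\in\mathcal N'_{x-1}\otimes\A_x$. Hence $h_{x-1,x}\in\mathcal P_{x-1,x}$.

For $a\in\mathcal N_x$ we now have $\delta_X(a)=[h_{x-1,x},a]+[h_x,a]$. This lies in $\mathcal L_x$, so $\ad h_x$ preserves $\mathcal N_x$. Derivations of $\mathcal N_x$ are inner. So $h_x=h_x^-+h_x^+$ with $h_x^-\in\mathcal N_x$ and $h_x^+\in\mathcal N_x'$, both skew-Hermitian and linear in $X$.

The element $h_x^++h_{x,x+1}+h_{x+1}^-$ lies in $\mathcal P_{x,x+1}$. Write it as $\rho_x^0(X)+\zeta_x(X)$, where $\zeta_x(X)$ is central in $\mathcal P_{x,x+1}$ and $\rho_x^0(X)$ has trace zero on each $V(s,t)$. The algebras $\mathcal P_{x,x+1}$ commute with one another, so $\delta_X=\ad\rho_x^0(X)$ on $\mathcal P_{x,x+1}$. This equation and the trace condition determine $\rho_x^0(X)$. Hence $\rho_x^0$ is a homomorphism. Therefore
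\[
\delta_{[X,Y]}=[\delta_X,\delta_Y]=\sum_x\ad\rho_x^0([X,Y]),
\]
and so $\sum_x\ad\zeta_x$ vanishes on $[\g,\g]$. Choose a linear projection $p:\g\to\g$ with kernel $[\g,\g]$. Then the maps $\rho_x=\rho_x^0+\zeta_x\circ p$ have the required properties.
\end{proof}

\noindent For $s\in S_x$ and $t\in S_y$ we let $\g$ act on $V(s,t)$ through $\rho=\rho_x+\cdots+\rho_{y-1}$. Then (\ref{eq:path}) is a decomposition of $\g$-modules, and $\delta_X=\ad\rho(X)$ on $\mathcal P_{xy}$.

\begin{definition}
For $X\in\g$ put $T_X(s,t)=\tr_{V(s,t)}e^{i\rho(X)}$.
\end{definition}

\noindent These numbers are positive. By (\ref{eq:path}) they satisfy $T_X(s,v)=\sum_{t\in S_y}T_X(s,t)T_X(t,v)$.

\begin{lemma}\label{lem:gibbs}
For $X\in\g$ there are positive functions $l,r$ on the labels, and an $X$-Gibbs state $\omega$, such that
\[
\omega(e_se_t)=l(s)\,T_X(s,t)\,r(t)\qquad(s\in S_x,\ t\in S_y,\ x<y).
\]
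\end{lemma}
\begin{proof}
Pick $t_n\in S_n$ for $n\geq0$. The one-step matrices have positive entries. So for each label $s$, the ratio $T_X(s,t_n)/T_X(t_0,t_n)$ stays in a compact subset of $(0,\infty)$ as $n\to\infty$. A diagonal subsequence gives a positive function $r$ with $r(s)=\sum_{t\in S_y}T_X(s,t)r(t)$. In the same way we get a positive function $l$ with $l(t)=\sum_{s\in S_x}l(s)T_X(s,t)$. Scale $l$ so that $\sum_{s\in S_0}l(s)r(s)=1$.

For $a\in\mathcal P_{xy}$ put
\[
\omega(a)=\sum_{s\in S_x,\;t\in S_y}l(s)\,r(t)\,\tr_{V(s,t)}\bigl(e^{i\rho(X)}a\bigr).
\]
By (\ref{eq:path}) this value is unchanged when $[x,y]$ is enlarged. So $\omega$ is a state on $\A$. It is an $X$-Gibbs state because $\sigma_X$ acts on $\mathcal P_{xy}$ as conjugation by $e^{i\rho(X)}$.
\end{proof}

\begin{proposition}\label{prop:rank}
If $\alpha$ is uncorrelated, then there is an integer $m\geq1$ such that
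\begin{equation}\label{eq:rank}
T_X(s,t)\,T_X(s',t')=T_X(s,t')\,T_X(s',t)
\end{equation}
for all $X\in\g$, $j\in\mathbb Z$, $s,s'\in S_{jm}$ and $t,t'\in S_{(j+1)m}$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:gibbs} we have $T_X(s,t)=\omega(e_s)\,\omega(e_t)/(l(s)r(t))$.
\end{proof}

\begin{lemma}\label{lem:char}
Assume {\rm(\ref{eq:rank})}. Then the numbers $\tr_{V(s,t)}e^{\rho(X)}$ satisfy the same identities.
\end{lemma}
\begin{proof}
The function $z\mapsto\tr_{V(s,t)}e^{z\rho(X)}$ is entire, and the identities hold for $z\in i\mathbb R$.
\end{proof}

\section{Regrouping the chain}

Fix an integer $m\geq1$. An {\it edge at $j$} is a pair $(s,t)\in S_{jm}\times S_{(j+1)m}$. Let $j<k$ and $s\in S_{jm}$, $t\in S_{km}$. By (\ref{eq:path}), $V(s,t)$ is a direct sum over the sequences of edges that lead from $s$ to $t$. Each summand is the tensor product of the spaces on those edges.

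\begin{definition}
Let $g\in G$. A family of unitaries $u(s,t):V(s,t)\to V(gs,gt)$, indexed by the edges, induces unitaries on the above direct sums. We call $u$ an {\it implementation} of $\alpha_g$ if, for all $j<k$, conjugation by these unitaries agrees with $\alpha_g$ on $\mathcal P_{jm,km}$.
\end{definition}

\noindent Let $\tilde G$ be the simply connected group with Lie algebra $\g$. By Proposition \ref{prop:rho}, each $V(s,t)$ is a unitary $\tilde G$-module. If $\tilde g\in\tilde G$ lies over $g\in G_0$, then the action of $\tilde g$ is an implementation of $\alpha_g$.

\begin{lemma}\label{lem:gauge}
Let $u,u'$ be implementations of $\alpha_g$. For each $j$ there are nonzero scalars $\mu(s),\nu(t)$ such that $u'(s,t)=\mu(s)\nu(t)u(s,t)$ for all edges $(s,t)$ at $j$.
\end{lemma}
\begin{proof}
Comparing the actions on $\mathcal P_{jm,(j+1)m}$ gives $u'(s,t)=\lambda(s,t)u(s,t)$ for nonzero scalars $\lambda(s,t)$. Fix $v\in S_{(j+2)m}$. Comparing the actions on $\mathcal P_{jm,(j+2)m}$ shows that $\lambda(s,t)\lambda(t,v)$ does not depend on $t$. Call it $\mu(s)$, and put $\nu(t)=\lambda(t,v)^{-1}$.
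\end{proof}

\begin{proposition}\label{prop:regroup}
Let $U_j$ and $K_s^\pm$ $(j\in\mathbb Z,\ s\in S_{jm})$ be nonzero Hilbert spaces of bounded dimension. Let $G$ act continuously on each algebra $\End U_j$. For each edge $(s,t)$ at $j$, let
\[
\Phi(s,t):V(s,t)\otimes U_j\to K_s^+\otimes K_t^-
\]
be unitary. Assume that for each $g\in G$ there are an implementation $u$ of $\alpha_g$, unitaries $b_j$ inducing the action of $g$ on $\End U_j$, and unitaries $\kappa_s^\pm:K_s^\pm\to K_{gs}^\pm$, such that
\begin{equation}\label{eq:int}
\Phi(gs,gt)\,\bigl(u(s,t)\otimes b_j\bigr)=\bigl(\kappa_s^+\otimes\kappa_t^-\bigr)\,\Phi(s,t).
\end{equation}
Then $\alpha$ is on-siteable.
\end{proposition}
\begin{proof}
Put $K_j=\bigoplus_{s\in S_{jm}}K_s^-\otimes K_s^+$. Let $\mathcal B$ and $\mathcal C$ be the chains with spaces $U_j$ and $K_j$, respectively, at the site $jm$, and with $\mathbb C$ at all other sites. The given actions form an ancilla $\beta$ on $\mathcal B$.

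For $j<k$ and $s\in S_{jm}$, $t\in S_{km}$, the maps $\Phi$ induce a unitary
\[
V(s,t)\otimes U_j\otimes\cdots\otimes U_{k-1}\;\to\;K_s^+\otimes K_{j+1}\otimes\cdots\otimes K_{k-1}\otimes K_t^- .
\]
Conjugate by these unitaries, and extend by the identity on $K_s^-$ and $K_t^+$. This embeds $\mathcal P_{jm,km}\otimes\mathcal B_{[jm,km-1]}$ in $\mathcal C_{[jm,km]}$, and the image contains $\mathcal C_{[jm+1,km-1]}$.

These embeddings are compatible as $[j,k]$ grows. Indeed, on both sides an element preserves the labels at $jm$, at $km$ and beyond, and it acts trivially on the factors that belong to the outer edges. So they define an isomorphism $\A\otimes\mathcal B\to\mathcal C$ of spread at most $2m$.

By (\ref{eq:int}), this isomorphism carries $\alpha_g\otimes\beta_g$ to the automorphism that acts on each $\End K_j$ as conjugation by $\bigoplus_s\kappa_s^-\otimes\kappa_s^+$. Now apply Lemma \ref{lem:swap}.
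\end{proof}

\section{Connected groups}

\begin{proposition}\label{prop:conn}
If $G$ is connected and {\rm(\ref{eq:rank})} holds, then $\alpha$ is on-siteable.
\end{proposition}
\begin{proof}
Choose $o_j\in S_{jm}$ for each $j$. For an edge $(s,t)$ at $j$ put
\[
U_j=V(o_j,o_{j+1}),\qquad K_s^+=V(s,o_{j+1}),\qquad K_t^-=V(o_j,t).
\]
These spaces have bounded dimension. The algebra $\End U_j$ is an invariant summand of $\mathcal P_{jm,(j+1)m}$, so $G$ acts on it continuously.

By Lemma \ref{lem:char}, the characters of the unitary $\tilde G$-modules $V(s,t)\otimes U_j$ and $K_s^+\otimes K_t^-$ agree near the identity. They are real analytic, so they agree everywhere. Let $\Phi(s,t)$ be a unitary isomorphism between these modules. Given $g\in G$, take $u,b_j,\kappa_s^\pm$ to be the actions of one lift of $g$ to $\tilde G$. Then Proposition \ref{prop:regroup} applies.
\end{proof}

\noindent Propositions \ref{prop:nec}, \ref{prop:rank} and \ref{prop:conn} together prove Theorem \ref{thm:main}(i).

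\begin{proof}[Proof of Corollary \ref{cor:stack}]
A tensor product of on-siteable symmetries is on-siteable. Conversely, by Lemma \ref{lem:gibbs} each factor has an $X$-Gibbs state, and tensor products of such states are $X$-Gibbs states. So if $\alpha\otimes\alpha'$ is uncorrelated, then so are $\alpha$ and $\alpha'$.

Now let $G$ be compact, and let the restriction of $\alpha$ to a maximal torus be on-siteable. By Proposition \ref{prop:nec} and Lemma \ref{lem:gibbs}, (\ref{eq:rank}) holds for $X$ in the Lie algebra of that torus. Each $T_X(s,t)$ is invariant under conjugation of $X$. So (\ref{eq:rank}) holds on all of $\g$, and Proposition \ref{prop:conn} applies. The converse is immediate.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:test}]
The constructions of Sections 4 and 5 can be made translation-invariant. Fix $X$, and let $T$ be the matrix $(T_X(s,t))$ with $s\in S_0$, $t\in S_1$. Its size is at most $q$. By the uniqueness in Lemma \ref{lem:two}, the sum of the $\rho_x(X)$ around a ring of $k$ sites differs from $Q_k(X)$ by $k$ times a fixed scalar. Hence $Z_k(X)=c^k\tr T^k$ for some $c>0$.

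If $\alpha$ is on-siteable, then $T^m$ has rank one by (\ref{eq:rank}). So $T$ has a single nonzero eigenvalue, and the progression is geometric.

Conversely, suppose that $\tr T^k=a\lambda^k$ for $2\leq k\leq q+2$. A Vandermonde determinant shows that every nonzero eigenvalue of $T$ equals $\lambda$. This eigenvalue is simple by Perron's theorem, so $T^q$ has rank one. Thus (\ref{eq:rank}) holds with $m=q$.
\end{proof}

\section{Compact groups}\label{sec:cpt}

In this section $G$ is compact, and $\alpha$ is uncorrelated and anomaly-free. We show that $\alpha$ is on-siteable. By Lemma \ref{lem:anc}, adding an ancilla keeps $\alpha$ uncorrelated. So we may assume that $\alpha$ itself fixes a state $\psi=\psi_0\circ\varphi$, with $\psi_0$ a product of pure states and $\varphi$ a circuit. Let $\mathcal H=\A\Omega$ be the uncompleted GNS space of $\psi$. The group $G$ acts on it unitarily by $g(a\Omega)=\alpha_g(a)\Omega$.

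Fix $x$. Delete from $\varphi$ each unitary whose support lies neither in $(-\infty,x)$ nor in $(x,\infty)$. This changes $\varphi$ by an inner automorphism, given by a unitary supported within bounded distance of $x$. Therefore
\begin{equation}\label{eq:split}
\mathcal H=\mathcal H_{<x}\otimes H_x\otimes\mathcal H_{>x},
\end{equation}
and $\Omega$ is obtained from a product vector by a unitary supported within bounded distance of $x$.

The $\A_{>x}$-module $\mathcal H_{>x}$ is the uncompleted GNS space of a pure product state, twisted by an automorphism. So it is simple. It has countable dimension, so its endomorphisms are scalars. Hence every simple $\A_{>x}$-submodule of $\mathcal H$ has the form $v\otimes\mathcal H_{>x}$. Comparing (\ref{eq:split}) for $x$ and $x+1$, we may identify $\mathcal H_{>x}$ unitarily with $H_{x+1}\otimes\mathcal H_{>x+1}$.

For $s\in S_x$ put $M_s=H_s^+\otimes\mathcal H_{>x}$. These are pairwise nonisomorphic simple $\mathcal R_x$-modules, and
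\begin{equation}\label{eq:M}
e_s\mathcal H=(\mathcal H_{<x}\otimes H_s^-)\otimes M_s,\qquad
M_s=\bigoplus_{t\in S_y}V(s,t)\otimes M_t\quad(y>x).
\end{equation}

\begin{lemma}\label{lem:w}
For $g\in G$ and $s\in S_x$ there is a unitary $w_g(s):M_s\to M_{gs}$, unique up to a scalar, with $w_g(s)\,a=\alpha_g(a)\,w_g(s)$ for all $a\in\mathcal R_x$. There are nonzero subspaces $E_s\subseteq M_s$ of bounded dimension with $w_g(s)E_s=E_{gs}$.
\end{lemma}
\begin{proof}
The unitary $g:e_s\mathcal H\to e_{gs}\mathcal H$ intertwines $a$ with $\alpha_g(a)$. By (\ref{eq:M}) and Schur's lemma, it is a tensor product of two unitaries. Let $w_g(s)$ be the second one. Uniqueness also follows from Schur's lemma.

The subspace $D=\mathcal P_{x-1,x+1}\Omega$ is $G$-invariant. It contains $\A_x\Omega$, so $e_sD\neq0$. Let $E_s$ be the smallest subspace with $e_sD\subseteq(\mathcal H_{<x}\otimes H_s^-)\otimes E_s$. Then $w_g(s)E_s=E_{gs}$. The dimension of $E_s$ is bounded, by the description of $\Omega$ after (\ref{eq:split}).
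\end{proof}

\noindent Fix a choice of the $w_g(s)$. No continuity is required. By uniqueness,
\[
w_g(hs)\,w_h(s)=c_s(g,h)\,w_{gh}(s)\qquad(g,h\in G)
\]
with scalars $c_s(g,h)$ of modulus $1$. We express this by saying that $G$ acts on the spaces $M_s$ with {\it multiplier} $c_s$. Take $m$ as in Proposition \ref{prop:rank}.

\begin{lemma}\label{lem:u}
There are implementations $u_g$ of $\alpha_g$ such that
\begin{equation}\label{eq:u}
w_g(s)=\bigoplus_{t\in S_{(j+1)m}}u_g(s,t)\otimes w_g(t)\qquad(s\in S_{jm}).
\end{equation}
They act on the spaces $V(s,t)$ with multiplier $c_s/c_t$. For $g\in G_0$, the matrix $\tau(s,t)=\tr u_g(s,t)$ indexed by the edges at $j$ has rank at most one.
\end{lemma}
\begin{proof}
Apply Schur's lemma to the subalgebra $\mathcal R_{(j+1)m}$ of $\mathcal R_{jm}$, using (\ref{eq:M}). This gives unitaries $u_g(s,t)$ that satisfy (\ref{eq:u}), and the multiplier follows from (\ref{eq:u}). Since $\mathcal P_{jm,km}\subseteq\mathcal R_{jm}$, iterating (\ref{eq:u}) shows that $u_g$ is an implementation.

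Since $G_0$ is compact and connected, each $g\in G_0$ equals $\exp X$ for some $X\in\g$. Compare $u_g$ with the implementation $e^{\rho(X)}$. The last assertion then follows from Lemmas \ref{lem:char} and \ref{lem:gauge}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Necessity is Proposition \ref{prop:nec}. For sufficiency, let $\Gamma=G/G_0$, and let $G$ act on $\mathbb C[\Gamma]$ by left translation. For an edge $(s,t)$ at $j$ put
\begin{align*}
F_s&=\bigoplus_{t'}V(s,t')\otimes E_{t'},&K_s^+&=F_s\otimes\mathbb C[\Gamma],\\
K_t^-&=\bigoplus_{s'}\overline{E_{s'}}\otimes V(s',t),&U_j&=\bigoplus_{s'}\overline{E_{s'}}\otimes K_{s'}^+ .
\end{align*}
Here $s'$ runs over $S_{jm}$ and $t'$ runs over $S_{(j+1)m}$, and the bar denotes the conjugate space. All these spaces are nonzero and have bounded dimension. The maps $u_g$ and $w_g$ make $G$ act on $K_s^+$, $K_t^-$ and $U_j$ with multipliers $c_s$, $1/c_t$ and $1$, respectively.

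Thus $U_j$ is a representation of $G$. We check that it is continuous. Note that $F_s\subseteq M_s$. By the Jacobson density theorem, each element of
\[
\bigoplus_s\overline{E_s}\otimes F_s=\bigoplus_s{\rm Hom}(E_s,F_s)
\]
is the restriction of some $a\in\mathcal R_{jm}$. Its image under $g$ is the restriction of $\alpha_g(a)$, and this depends continuously on $g$.

The spaces $V(s,t)\otimes U_j$ and $K_s^+\otimes K_t^-$ have the same multiplier $c_s/c_t$. We compare the traces on them of an element $g$ that fixes $s$ and $t$. If $g\notin G_0$, both traces vanish because of the factor $\mathbb C[\Gamma]$. If $g\in G_0$, let $\epsilon(s)$ be the trace of $w_g(s)$ on $E_s$. The two traces are then
\[
|\Gamma|\sum_{s',t'}\overline{\epsilon(s')}\,\epsilon(t')\,\tau(s,t)\,\tau(s',t'),\qquad
|\Gamma|\sum_{s',t'}\overline{\epsilon(s')}\,\epsilon(t')\,\tau(s,t')\,\tau(s',t).
\]
They are equal by Lemma \ref{lem:u}.

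So the two spaces are unitary representations of the same central extension of the stabilizer of $(s,t)$, and they have the same character. Hence they are unitarily isomorphic. Choose such an isomorphism $\Phi(s,t)$ for one edge in each $G$-orbit, and put $\Phi(gs,gt)=g\,\Phi(s,t)\,g^{-1}$. Since the multipliers agree, this is well defined and satisfies (\ref{eq:int}). Proposition \ref{prop:regroup} completes the proof.
\end{proof}

\section{Symmetries built from paths}

We turn to Theorem \ref{thm:und}. Let $d$ be arbitrary, and let $G$ be compact with $\dim G>0$. Fix a unitary representation $\pi$ of $G$ on a finite-dimensional space $W$, nontrivial on $G_0$.

\begin{definition}
Let $\Sigma$ be a finite set. A {\it path rule} declares, for each $c\in\Sigma^{\mathbb Z^d}$, that certain sites are {\it active}, and assigns to each active site $x$ a nearest neighbor $x^+$. The rule must be translation-invariant, and its outcome at $x$ must depend only on $c$ within a fixed distance of $x$.

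A {\it path} of length $l$ in $c$ is a sequence $x_0,\ldots,x_l$ such that $x_k$ is active and $x_{k+1}=x_k^+$ for all $k<l$. The rule is {\it acyclic} if no $c$ has a path with $l>0$ and $x_l=x_0$.
\end{definition}

\noindent Given a path rule, put $H_x=\mathbb C[\Sigma\times\mathbb Z_2\times\mathbb Z_2]\otimes W$. Denote the basis vectors of the first factor by $(c_x,a_x,b_x)$. Let $n_x$ be the diagonal projection defined by the following condition: $b_x=b_{x^+}$ if $x$ is active, and $a_x=0$ if it is not. Define
\begin{equation}\label{eq:ex}
\alpha_g=\prod_x\Ad\bigl(1-n_x+n_x\,\pi(g)_x\bigr).
\end{equation}
The factors commute, so $\alpha$ is a translation-invariant symmetry.

\begin{lemma}\label{lem:free}
The symmetry {\rm(\ref{eq:ex})} is anomaly-free. Its restriction to each finite subgroup $F$ of $G$ is on-siteable.
\end{lemma}
\begin{proof}
Fix a basis configuration $(c,a,b)$. Add the ancilla $\overline W$ at each site where $n_x=1$, and put $W\otimes\overline W$ in its canonical maximally entangled state. At the other sites put $W$ in any pure state. The resulting product state is invariant.

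For the second assertion, add the regular representation $\lambda$ of $F$ at each site. There is a unitary $w$ on $W\otimes\mathbb C[F]$ that conjugates $\pi\otimes\lambda$ to $1\otimes\lambda$. The circuit $\prod_x\Ad(1-n_x+n_xw_x)$ then makes the action of $F$ on-site.
\end{proof}

\begin{proposition}\label{prop:paths}
For an acyclic path rule, the symmetry {\rm(\ref{eq:ex})} is on-siteable if and only if the lengths of the paths are bounded.
\end{proposition}
\begin{proof}
Suppose that the lengths are bounded. Consider the map $(c,a,b)\mapsto(c,a',b')$ on configurations, where
\[
(a'_x,b'_x)=\begin{cases}(b_x+b_{x^+},\,a_x)&\text{if $x$ is active},\\ (a_x,\,b_x)&\text{otherwise.}\end{cases}
\]
We can solve uniquely for $b_x$ by following the path from $x$ to the first inactive site. So the map is a bijection, and both it and its inverse are given by local rules. Conjugation by this permutation of the configurations is therefore an automorphism of $\A$ of bounded spread. It fixes the operators on the spaces $W$, and it carries $n_x$ to the projection onto $a_x=0$. Hence it makes $\alpha$ on-site, and Lemma \ref{lem:swap} applies.

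Now suppose that the lengths are unbounded. Choose $X\in\g$ with $\pi(X)\neq0$, and put $z=\tr e^{i\pi(X)}/\dim W$. Replacing $X$ by $-X$ if necessary, we have $z>1$. Put $\theta=(z-1)/(z+1)>0$.

For a finite set $\Lambda\subset\mathbb Z^d$, let $\omega_\Lambda$ be the state whose density with respect to the normalized trace is proportional to
\[
\exp\Bigl(i\sum_{x\in\Lambda}n_x\,\pi(X)_x\Bigr).
\]
Let $\omega$ be a pointwise limit of these states along a sequence of sets that exhausts $\mathbb Z^d$. Each instance of the KMS condition holds for $\omega_\Lambda$ once $\Lambda$ is large. So $\omega$ is an $X$-Gibbs state.

Put $\varepsilon_x=(-1)^{b_x}$. Tracing out the spaces $W$ gives the weight $\prod_{x\in\Lambda}z^{n_x}$. Averaging over $a$ turns this into
\[
\Bigl(\frac{z+1}{2}\Bigr)^{|\Lambda|}\prod_{x\in\Lambda\ \rm active}(1+\theta\,\varepsilon_x\varepsilon_{x^+}).
\]
Each site has at most one successor and the rule is acyclic. So the pairs $\{x,x^+\}$ in this product are distinct, and they are the edges of a forest. Expanding the product, we find that $c$ is uniformly distributed. We also find that, given $c$, the mean of $\varepsilon_x$ is $0$. The mean of $\varepsilon_x\varepsilon_y$ is $\theta^l$ if $x$ and $y$ are at distance $l$ in the forest, and $0$ if they are not joined.

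Suppose that some $c$ has a path of length $l$ from $x$ to $y$. This property depends on finitely many sites, so it holds with some probability $p>0$. Hence $\omega(\varepsilon_x\varepsilon_y)\geq p\,\theta^l>0$, while $\omega(\varepsilon_x)=\omega(\varepsilon_y)=0$. Paths do not repeat sites, so such $x,y$ can be found arbitrarily far apart. By Proposition \ref{prop:nec}, $\alpha$ is not on-siteable.
\end{proof}

\noindent We need two published results. By Berger's theorem \cite{Ber}, it is undecidable whether a finite set of Wang tiles can tile $\mathbb Z^2$. Kari \cite{Kari} constructed a finite tile set $\mathcal K$ with a local notion of validity, in which each tile carries an arrow to one of its four neighbors. It has the following plane-filling property.
\begin{enumerate}
\item[(a)] Some configuration in $\mathcal K^{\mathbb Z^2}$ is valid at every site.
\item[(b)] In any configuration, follow the arrows from any site. If the configuration is valid at every site visited, then the visited sites cover arbitrarily large squares.
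\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:und}]
By Lemma \ref{lem:free}, the symmetries (\ref{eq:ex}) belong to the class in question.

(i) Make every site active, with $x^+=x+(1,0,\ldots,0)$, and apply Proposition \ref{prop:paths}.

(ii) First let $d=2$. Given a set $\mathcal T$ of Wang tiles, put $\Sigma=\mathcal K\times\mathcal T$. Call $x$ active if both layers are valid at $x$, and let the arrow at $x$ determine $x^+$. By (b) this rule is acyclic.

If $\mathcal T$ tiles the plane, then by (a) some configuration has every site active. So the path lengths are unbounded. Conversely, if they are unbounded, then compactness gives a configuration with an infinite path. By (b), $\mathcal T$ then tiles arbitrarily large squares, and hence the plane.

By Proposition \ref{prop:paths}, the symmetry is on-siteable exactly when $\mathcal T$ does not tile the plane. The rule is computable from $\mathcal T$, so Berger's theorem gives the claim. For $d>2$, use this rule in each translate of $\mathbb Z^2$.
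\end{proof}

\section{Charges and the higher order Dolan/Grady relations}

A $U(1)$ symmetry is often specified by its charge, so we restate our criterion in those terms. By a {\it charge} we mean a formal sum $Q=\sum_xq_x$ of Hermitian elements of bounded norm, with $q_x$ supported within a fixed distance of $x$. The map $\ad Q$ is well defined on $\A$.

\begin{lemma}\label{lem:dg}
The derivation $i\ad Q$ generates a symmetry with group $\mathbb R/2\pi\mathbb Z$ if and only if there is an integer $N\geq0$ such that
\begin{equation}\label{eq:dg}
\prod_{k=-N}^{N}(\ad Q-k)\,(a)=0\qquad\text{for all $x$ and all }a\in\A_x.
\end{equation}
\end{lemma}
\begin{proof}
Assume (\ref{eq:dg}). Eigenvalues of $\ad Q$ add under multiplication, so its integer eigenspaces grade $\A$. Let $\alpha_t$ act as $e^{ikt}$ in degree $k$. On each $\A_x$ the map $\alpha_t$ is a polynomial in $\ad Q$ of degree at most $2N$. So its spread is bounded independently of $t$.

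Conversely, let the symmetry have spread at most $r$. The Fourier components of $\alpha_t(a)$, for $a\in\A_x$, are eigenvectors of $\ad Q$ supported within distance $r$ of $x$. On such elements $\ad Q$ has uniformly bounded norm. This bounds the eigenvalues.
\end{proof}

\noindent For $N=1$, (\ref{eq:dg}) is the Dolan/Grady relation \cite{DG}. Generalized relations of this kind are used for pivot Hamiltonians in \cite{JTVP}. The passage from a relation on generators to an automorphism of the whole algebra is the undeformed case of an argument of Terwilliger \cite{Ter}.

\begin{corollary}
A charge on a chain generates an on-siteable symmetry with group $\mathbb R/2\pi\mathbb Z$ if and only if it satisfies {\rm(\ref{eq:dg})} for some $N$ and the resulting symmetry is uncorrelated.
\end{corollary}
\begin{proof}
Combine Lemma \ref{lem:dg} with Theorem \ref{thm:main}(i).
\end{proof}

\begin{example}
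Let $H_x=\mathbb C^2$ and $\varepsilon_x={\rm diag}(1,-1)$. The Ising charge $Q=\frac14\sum_x\varepsilon_x\varepsilon_{x+1}$ satisfies (\ref{eq:dg}) with $N=1$, and its symmetry fixes a product state. Its ring partition functions are $(2\cosh\mu)^k+(2\sinh\mu)^k$ with $\mu\in\mathbb R$. By Corollary \ref{cor:test} it is not on-siteable. By Corollary \ref{cor:stack} it stays so after stacking with any $U(1)$ symmetry.
\end{example}

\begin{note}
Our results concern symmetries and circuits of bounded spread. We have not treated automorphisms with decaying tails. In particular, we do not know whether (\ref{eq:dg}) must hold for every charge whose flow on the $C^*$-completion of $\A$ has period $2\pi$.
\end{note}

\end{document}
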